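\documentclass[reqno,a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\RF}{\mathcal{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rs}{\vartheta_{\mathbf{P}}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\om}{\overline{\mu}}
\newcommand{\dbl}{d_{\mathrm{BL}}}
\newcommand{\Leb}{\operatorname{Leb}}
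\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Rauzy measures of random substitutions by counting addresses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gohlke, Mitchell, Rust and Samuel attached a Rauzy fractal and a Rauzy measure to every compatible, irreducible Pisot random substitution, and proved that several constructions of these objects agree.
We give a short, elementary proof of their theorem.
Each letter of an inflation word has an address in the prefix-suffix graph.
The address determines the projected position of the letter up to an exponentially small error, and the number of letters with a given address is binomial.
The resulting tail bound gives almost sure convergence to the Rauzy measure along inflation words, for substitution-invariant measures and for the frequency measure.
The same count gives the connections with S-adic systems.
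\end{abstract}

\maketitle

\section{Introduction}

A Rauzy fractal is a compact set that records how the letter counts in the prefixes of a sequence deviate from their averages.
The construction goes back to Rauzy's study of the tribonacci substitution \cite{Rauzy}.
Gohlke, Mitchell, Rust and Samuel \cite{GMRS} extended it to random substitutions, where the fractal carries a natural and generally non-uniform distribution, the \emph{Rauzy measure}.
Our purpose is to derive their main results from one counting argument.

\subsection{Rauzy fractals of substitutions}

For a deterministic substitution, the numeration system of Dumont and Thomas \cite{DT} describes each prefix of a fixed point by a path in the prefix-suffix graph of Canterini and Siegel \cite{CS}.
In the Pisot case, this turns the points of the Rauzy fractal into convergent digit expansions and leads to a graph-directed iterated function system (GIFS) for its subtiles \cite{SW}.
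Markov chains on such paths were used to study ergodic sums by Bressaud, Bufetov and Hubert \cite{BBH} and by Paquette and Son \cite{PS}.
In particular, \cite[Theorem~3.1]{PS} identifies the limit distribution of the sums of a contracting eigenfunction along a fixed point with the law of a digit expansion driven by a Markov chain.
That result is the deterministic counterpart of our approach.

\subsection{Random substitutions}

A random substitution chooses the image of each letter independently from a finite list.
The basic example is the random Fibonacci substitution of Godr\`eche and Luck \cite{GL}, for which Baake, Spindeler and Strungaru \cite{BSS} analysed the distribution of the projected points by means of self-similar measures.

The general theorem is due to \cite{GMRS}, and we know of no other proof.
There, the Rauzy measure is obtained from the convergence of a Fourier matrix cocycle, following \cite{BG}.
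Almost sure convergence is then proved twice on the Fourier side, with a strong law for arrays in one case and Cram\'er's theorem in the other, and is transferred back by the theorems of Arzel\`a--Ascoli and L\'evy.
A third argument, based on the ergodicity theorem of Gohlke and Spindeler \cite{GS}, treats the frequency measure.
Absolute continuity is deduced from uniform distribution in model sets, and the topological properties from the theory of deterministic Rauzy fractals.

None of these tools is needed below.
We write down the Rauzy measure as the image of a Markov measure on paths, and show by counting that the addresses in any long stretch of an inflated word follow this Markov measure.
Apart from textbook facts, we use Hoeffding's inequality for binomial variables and Weyl's theorem on torus rotations.
From the literature on random substitutions we take only the existence of the limit that defines the frequency measure.

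\subsection{Outline and overview of main results}

Section~\ref{S:prelim} fixes the notation, and Section~\ref{S:covering} proves the Lebesgue covering property \cite[Theorem~3.12]{GMRS}.
In Section~\ref{S:fractals} we introduce addresses and show that the constructions of the Rauzy fractal agree \cite[Theorems~4.2 and~4.7, Corollary~4.5]{GMRS}.
The main result is Theorem~\ref{T:main}.
It contains the eight assertions listed at the start of \cite[Section~5]{GMRS}, in the same order and under the same hypotheses.
Section~\ref{S:adic} recovers the S-adic results \cite[Theorems~6.3 and~6.12]{GMRS}, and we close with an example and a brief discussion.
Statement numbers refer to the revised arXiv version of \cite{GMRS}.

Three further ideas are borrowed.
The argument that a bounded set contains no proper translate of itself is used as in \cite[Corollary~3.7]{GMRS}.
The link between the covering property and Rauzy's torus rotation is noted, for generic points, in \cite[Remark~3.16]{GMRS}.
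Passing from exponential bounds on subwords of inflation words to the frequency measure is the strategy behind the ergodicity proof in \cite{GS}.

\section{Preliminaries}\label{S:prelim}

Let $\A=\{1,\dots,d\}$ with $d\geqslant 2$.
For a finite word $u$, we write $|u|$ for its length, $|u|_y$ for the number of occurrences of a word $y$ in it, and $\psi(u)=(|u|_a)_{a\in\A}$.
If $w$ is a finite or infinite word and $I$ is an interval of indices, then $w_I$ is the corresponding subword.
The shift on $\A^{\N}$ is denoted by $S$, and $[y]$ is the set of sequences that begin with $y$.

\subsection{Random substitutions}

A \emph{random substitution} $\rs$ assigns to each letter $b$ a finite set $\vartheta(b)$ of non-empty words, together with probabilities $p_b(v)>0$ for $v\in\vartheta(b)$.
It acts on finite and infinite words by replacing all letters independently.
Thus $\rs^m(u)$ is a random word, and $\vartheta^m(u)$ denotes the set of its possible outcomes.

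Throughout, $\rs$ is \emph{compatible} and \emph{irreducible Pisot}.
This means that $M_{ab}=|v|_a$ is the same for all $v\in\vartheta(b)$, that the matrix $M$ is primitive with irreducible characteristic polynomial, and that all eigenvalues other than the Perron--Frobenius eigenvalue $\lambda>1$ have modulus less than one.
Let $\mathbf{R}=(R_a)_{a\in\A}$ be the positive right eigenvector with $\sum_a R_a=1$.
Let $\HH$ be the contracting hyperplane of $M$, let $\pi$ be the projection onto $\HH$ along $\mathbf{R}$, and put $h=M|_{\HH}$.
We fix a norm on $\HH$ and $r\in(0,1)$ with $\|h\|\leqslant r$.

By irreducibility, $h$ is invertible.
Also, the entries of $\mathbf{R}$ are rationally independent, because the rational vectors orthogonal to $\mathbf{R}$ form a proper $M^{T}$-invariant subspace of $\mathbb{Q}^d$, which must be trivial.
The map $\Delta=\pi\circ\psi$ is additive under concatenation, and $\Delta(w)=h\Delta(u)$ for $w\in\vartheta(u)$.

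A word is \emph{legal} if it occurs in an element of $\vartheta^k(b)$ for some $k$ and $b$.
By primitivity, it then does so for every $b$ and all large $k$.
Let $X$ be the set of sequences all of whose finite subwords are legal.
It is compact and non-empty, and $\vartheta(X)\subseteq X$, so every legal word occurs in some element of $X$.
Hence the set $X'$ of points with dense shift-orbit in $X$ consists of those $x\in X$ that contain every legal word.
We also put $X^\infty=\bigcap_m\vartheta^m(X)$.

\subsection{Invariant measures and the frequency measure}

A probability measure $\nu$ on $X$ is \emph{$\rs$-invariant} if $\rs(x)$ has law $\nu$ whenever $x$ has law $\nu$.
The law of the first $N$ letters of $\rs(x)$ depends only on the first $N$ letters of $x$.
So any weak accumulation point of the Ces\`aro averages of the laws of $\rs^k(x)$ is invariant, and invariant measures exist.
The sets $\vartheta^m(X)$ are compact and decreasing, so $\nu(X^\infty)=1$ if $\nu$ is invariant under $\rs$ or one of its powers.

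The \emph{frequency measure} $\varrho$ is defined by
\begin{equation}\label{E:freq}
\varrho([y])=\lim_{k\to\infty}\frac{\EE\,|\rs^k(b)|_y}{|\rs^k(b)|},
\end{equation}
where the denominator is deterministic by compatibility.
The limit exists, does not depend on $b\in\A$, and defines an $S$-invariant probability measure on $X$; see \cite[Sections~3 and~5]{GS}.

\subsection{Positions and empirical measures}

The \emph{position} of the $n$th letter of a word $w$ is $z_n(w)=\Delta(w_{[1,n-1]})$.
We set
\[
\RF_a(w)=\overline{\{z_n(w):w_n=a\}},\qquad \RF(w)=\bigcup_{a\in\A}\RF_a(w).
\]
For an interval $I$ of $N$ indices, the \emph{empirical measure} $\eta(w,I)$ is the vector with components
\[
\eta_a(w,I)=\frac1N\sum_{n\in I,\;w_n=a}\delta_{z_n(w)}\qquad(a\in\A).
\]
For finite $w$ we abbreviate $\eta(w,[1,|w|])$ to $\eta(w)$.
On vectors of measures of total mass one, weak convergence is metrised by the bounded Lipschitz distance
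\[
\dbl(\kappa,\kappa')=\sup\Bigl|\sum_{a\in\A}\int g_a\dd(\kappa_a-\kappa_a')\Bigr|,
\]
where the supremum is over $1$-Lipschitz functions $g_a\colon\HH\to[-1,1]$; see \cite[Theorem~11.3.3]{Dudley}.
We write $T_t\kappa$ for the translate of $\kappa$ by $t\in\HH$.
Note that $\dbl(T_t\kappa,T_s\kappa)\leqslant\|t-s\|$.

\section{The Lebesgue covering property}\label{S:covering}

The projection $\pi$ maps the hyperplane of vectors with coordinate sum zero isomorphically onto $\HH$.
Hence the vectors $\Delta(a)-\Delta(1)$, for $2\leqslant a\leqslant d$, form a basis of a lattice $\J$ in $\HH$.
Let $D$ be the reciprocal of its covolume.

\begin{theorem}\label{T:covering}
Let $w\in\A^{\N}$ have bounded positions.
Then $\RF(w)+\J=\HH$, and every weak accumulation point $\kappa$ of $\sum_a\eta_a(w,[1,N])$ as $N\to\infty$ satisfies $\sum_{j\in\J}T_j\kappa=D\Leb$.
\end{theorem}

\begin{proof}
Modulo $\J$, we have $z_n(w)=(n-1)\Delta(1)$.
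Since $\pi(\mathbf{R})=0$,
\[
\Delta(1)=-\sum_{a=2}^{d}R_a\bigl(\Delta(a)-\Delta(1)\bigr),
\]
and $1,R_2,\dots,R_d$ are rationally independent.
By Weyl's theorem \cite[Chapter~1, \S6]{KN}, the positions are therefore equidistributed in the torus $\HH/\J$.
So the compact set $\RF(w)$ projects onto the torus, and $\kappa$ projects to Haar measure.
The latter says that $\sum_{j}T_j\kappa(B)=\kappa(B+\J)=D\Leb(B)$ for every Borel subset $B$ of a fundamental domain.
\end{proof}

We only used that $\mathbf{R}$ is a probability vector with rationally independent entries and that $\HH$ is complementary to it.
Thus the proof applies to every balanced sequence with totally irrational letter frequencies.

\section{Rauzy fractals of random substitutions}\label{S:fractals}

\subsection{Addresses}

The \emph{prefix-suffix graph} has vertex set $\A$ and an edge $e=(b,v,k)$ for each $b\in\A$, $v\in\vartheta(b)$ and $1\leqslant k\leqslant|v|$.
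This edge runs from $e^-=v_k$ to $e^+=b$, and we set
\[
p(e)=p_b(v),\qquad \Delta(e)=\Delta(v_{[1,k-1]}),\qquad f_e(z)=hz+\Delta(e).
\]
Let $E^m$ be the set of paths of length $m$, and let $E^\infty$ be the compact space of infinite paths.
By primitivity, every finite path can be continued so as to end at any prescribed letter.
For a finite or infinite path $\gamma=e_1e_2\cdots$, let $\gamma^-=e_1^-$ and
\[
\xi(\gamma)=\sum_{k\geqslant1}h^{k-1}\Delta(e_k).
\]
For $\gamma\in E^m$ we put $\gamma^+=e_m^+$, $p(\gamma)=p(e_1)\cdots p(e_m)$ and $f_\gamma=f_{e_1}\circ\dots\circ f_{e_m}$, and we write $[\gamma]$ for the set of infinite paths that begin with $\gamma$.
With $C_0=(1-r)^{-1}\max_e\|\Delta(e)\|$, the map $\xi$ is bounded by $C_0$, and
\begin{equation}\label{E:tail}
\|\xi(\gamma')-\xi(\gamma)\|\leqslant C_0r^m\quad\text{whenever $\gamma'$ begins with $\gamma\in E^m$.}
\end{equation}

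Suppose that $w$ is obtained from $u$ in $m$ substitution steps, and keep a record of the choices made.
In each step, a letter arises as the $k$th letter of the word $v$ chosen for its parent $b$, which specifies an edge $(b,v,k)$.
Tracing $w_n$ back to its ancestor $u_j$ gives a path $\gamma\in E^m$ from $w_n$ to $u_j$, the \emph{address} of $w_n$.
The descendants of $u_j$ occupy an interval of indices, the \emph{block} of $u_j$.
By compatibility, this interval does not depend on the choices.

\begin{lemma}\label{L:address}
If $w_n$ has ancestor $u_j$ and address $\gamma\in E^m$, then
\begin{equation}\label{E:address}
z_n(w)=f_\gamma(z_j(u))=\xi(\gamma)+h^mz_j(u).
\end{equation}
A letter $u_j=\gamma^+$ has at most one descendant with address $\gamma$.
In $\rs^m(u)$ it has one with probability $p(\gamma)$, independently for different $j$.
\end{lemma}

\begin{proof}
If $m=1$ and the address is $(b,v,k)$, then $w_n$ is preceded by an element of $\vartheta(u_{[1,j-1]})$ followed by $v_{[1,k-1]}$.
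This gives \eqref{E:address} for $m=1$, and the general case follows by iteration.
An address singles out one line of descent and prescribes the $m$ independent choices along it, which proves the rest.
\end{proof}

\subsection{Anchors}

Consider the non-empty compact sets
\[
K_a=\{\xi(\omega):\omega\in E^\infty,\ \omega^-=a\}\qquad(a\in\A).
\]
Since $\xi(e\omega)=f_e(\xi(\omega))$, they satisfy the GIFS relation
\begin{equation}\label{E:gifs}
K_a=\bigcup_{e^-=a}f_e(K_{e^+}).
\end{equation}
They are its only non-empty compact solution.
Indeed, iterating \eqref{E:gifs} puts the $a$th set of any such solution within Hausdorff distance $O(r^m)$ of $\{\xi(\gamma):\gamma\in E^m,\ \gamma^-=a\}$.

\begin{definition}
A vector $t\in\HH$ \emph{anchors} a finite or infinite word $w$ if $t+z_n(w)\in K_{w_n}$ for all $n$.
\end{definition}

\begin{lemma}\label{L:anchor}
Anchors have norm at most $C_0$, and the following hold.
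\begin{enumerate}[(i)]
\item If $t$ anchors $w$, then $t+z_n(w)$ anchors each subword of $w$ that starts at index $n$, and $h^mt$ anchors each element of $\vartheta^m(w)$.
\item Suppose that $t_k$ anchors $w^{(k)}$, and that each prefix of $x\in\A^\N$ is a prefix of $w^{(k)}$ for all large $k$.
Then every accumulation point of $(t_k)$ anchors $x$.
\item Every legal word and every element of $X$ has an anchor, and so has positions bounded by $2C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An anchor of $w$ lies in $K_{w_1}$, which gives the bound.
The first part of (i) is the additivity of $\Delta$.
The second follows from \eqref{E:address} and \eqref{E:gifs}, since $h^mt+f_\gamma(z)=f_\gamma(t+z)$.
Part (ii) holds because the sets $K_a$ are closed.
Any point of $K_b$ anchors the letter $b$, so (i) provides anchors for legal words, and (ii) then provides them for elements of $X$.
\end{proof}

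\subsection{Equivalence of the constructions}

Two definitions of the subtiles of the Rauzy fractal are given in \cite{GMRS}.
The first is $\RF_a(x)$ for $x\in X'\cap X^\infty$; that such points exist is part of Theorem~\ref{T:main}(2) below.
For the second, let $\A_1$ be the set of letters $c$ such that, for some $b\in\A$ and infinitely many $k$, an element of $\vartheta^k(b)$ begins with $c$.
This set is non-empty by the pigeonhole principle.
Then $\widehat{\RF}_a$ is the closure of the set of all positions of $a$ in elements of $\vartheta^k(c)$, with $k\geqslant0$ and $c\in\A_1$.

\begin{theorem}\label{T:fractal}
The following hold for all $a\in\A$.
\begin{enumerate}
\item $\widehat{\RF}_a=K_a$.
\item Every $x\in X'$ has exactly one anchor $\phi(x)$, and $\RF_a(x)=K_a-\phi(x)$.
The map $\phi$ is continuous on $X'$ and vanishes on $X'\cap X^\infty$.
\item $K_a$ is the closure of its interior.
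\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $c\in\A_1$, with $b$ as in the definition, and let $t\in K_b$.
By Lemma~\ref{L:anchor}(i), $h^kt\in K_c$ for infinitely many $k$, so $0\in K_c$.
Hence $0$ anchors all elements of $\vartheta^k(c)$, and $\widehat{\RF}_a\subseteq K_a$.
Conversely, let $\xi(\omega)\in K_a$ with $\omega^-=a$, and continue the first $m$ edges of $\omega$ to a path $\gamma$ ending at $c$.
Then $\xi(\gamma)\in\widehat{\RF}_a$ by Lemma~\ref{L:address}, and $\|\xi(\gamma)-\xi(\omega)\|\leqslant2C_0r^m$ by \eqref{E:tail}.

(2) Given $m$, take a legal word in which each letter occurs at least $\#E^m$ times.
Assign to each $\gamma\in E^m$ its own occurrence of $\gamma^+$, and substitute $m$ times in such a way that this occurrence has a descendant with address $\gamma$.
Call the resulting legal word $y^{(m)}$.
By \eqref{E:tail} and \eqref{E:address}, for all $a$, every point of $K_a$ is within $3C_0r^m$ of a position of $a$ in $y^{(m)}$.

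A point $x\in X'$ contains $y^{(m)}$, starting at some index $n_m$.
If $s$ is an accumulation point of the bounded sequence $z_{n_m}(x)$, then $s+K_a\subseteq\RF_a(x)$ for all $a$.
So any anchor $t$ of $x$ satisfies
\[
t+s+K_a\subseteq t+\RF_a(x)\subseteq K_a.
\]
As $K_a$ is bounded and non-empty, this forces $t=-s$, and both inclusions are equalities.
Continuity of $\phi$ follows from uniqueness and Lemma~\ref{L:anchor}(ii).
If $x\in X^\infty$, then for each $m$ Lemma~\ref{L:anchor}(i) and (iii) give an anchor of $x$ of norm at most $C_0r^m$, so $0$ anchors $x$.

(3) Theorem~\ref{T:covering}, applied to any $x\in X$, shows that the sets $K_b+j$ with $b\in\A$ and $j\in\J$ cover $\HH$.
By Baire's theorem, some $K_b$ has non-empty interior.
Given $\omega\in E^\infty$ with $\omega^-=a$, continue its first $m$ edges to a path $\gamma$ ending at $b$.
Since $h$ is invertible, $f_\gamma(K_b)$ is a subset of $K_a$ with non-empty interior, and it lies within $2C_0r^m$ of $\xi(\omega)$.
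\end{proof}

Thus the sets $K_a$ are the subtiles of the Rauzy fractal of $\vartheta$.
The map $\phi$ is the one denoted by the same letter in \cite{GMRS}, with any point of $X'\cap X^\infty$ as reference point.

\section{Measures on Rauzy fractals}\label{S:measures}

For each $a\in\A$ we have $\sum_{e^-=a}p(e)R_{e^+}=(M\mathbf{R})_a=\lambda R_a$.
So there is a Markov chain that starts at $a$ with probability $R_a$ and leaves the vertex $e^-$ along the edge $e$ with probability
\[
q(e)=\frac{p(e)R_{e^+}}{\lambda R_{e^-}}.
\]
These are the GIFS weights of \cite[Section~5.1]{GMRS}.
The law $\mm$ of the chain on $E^\infty$ is given by
\begin{equation}\label{E:markov}
\mm([\gamma])=\lambda^{-m}p(\gamma)R_{\gamma^+}\qquad(\gamma\in E^m).
\end{equation}
For a probability measure $\mathfrak{n}$ on $E^\infty$, let $\xi_*\mathfrak{n}$ be the vector whose $a$th component is the image under $\xi$ of the restriction of $\mathfrak{n}$ to $\{\omega^-=a\}$.
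We define
\[
\om=(\om_a)_{a\in\A}=\xi_*\mm,\qquad \mu=\sum_{a\in\A}\om_a .
\]
This definition also makes sense for degenerate $\mathbf{P}$, that is, when some $p_b(v)$ vanish.

\begin{theorem}\label{T:main}
Let $\rs$ be a compatible, irreducible Pisot random substitution.
Then the following hold, with all limits in the weak topology.
\begin{enumerate}
\item The measure $\om_a$ has support $K_a$ and total mass $R_a$.
\item If $\nu$ is invariant under $\rs$ or one of its powers, then $\nu$-almost every $x$ lies in $X'\cap X^\infty$ and satisfies $\eta(x,[1,N])\to\om$.
\item For every non-empty finite word $v$, we have $\eta(\rs^k(v))\to\om$ almost surely and in expectation.
\item We have $\sum_{j\in\J}T_j\mu=D\Leb$.
In particular, $\om_a$ is absolutely continuous with density at most $D$.
\item The measures $\widetilde{\mu}_a=R_a^{-1}\om_a$ are the unique probability measures with
$\widetilde{\mu}_a=\sum_{e^-=a}q(e)\,\widetilde{\mu}_{e^+}\circ f_e^{-1}$ for all $a$.
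\item For $\varrho$-almost every $x$, we have $x\in X'$ and $T_{\phi(x)}\eta(x,[1,N])\to\om$.
\item The measure $\om_a$ is the image under $\phi$ of the restriction of $\varrho$ to $[a]$.
In particular, $\mu=\varrho\circ\phi^{-1}$.
\item For fixed $\vartheta$, the measure $\widetilde{\mu}_a$ is a Lipschitz function of $\mathbf{P}$ in the Monge--Kantorovich metric, degenerate $\mathbf{P}$ included.
In particular, $\om$ is weakly continuous in $\mathbf{P}$.
\end{enumerate}
\end{theorem}

\subsection{Self-similarity and continuity}

Three of the assertions can be read off from the definition.

\begin{proof}[Proof of Theorem~\ref{T:main}(1), (5) and (8)]
Part (1) holds because $\xi$ is continuous and every cylinder has positive $\mm$-measure.

The relation in (5) follows from the Markov property and $\xi(e\omega)=f_e(\xi(\omega))$.
If $(\kappa_a)$ is any solution, then iteration shows that $\kappa_a$ is the law of $\xi(\gamma)+h^mZ$.
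Here $\gamma$ consists of the first $m$ edges of the chain started at $a$ and, given $\gamma$, the vector $Z$ has law $\kappa_{\gamma^+}$.
As $h^mZ\to0$ in probability, $\kappa_a=\widetilde{\mu}_a$.

For (8), note that $q$ is linear in $\mathbf{P}$, since $\lambda$ and $\mathbf{R}$ do not depend on $\mathbf{P}$.
Suppose that, at every vertex, the transition probabilities for two parameters are within $\delta$ in total variation.
Couple the two chains started at $a$ so that, for each $k$, they first differ at the $k$th edge with probability at most $\delta$.
In that event their images under $\xi$ are within $2C_0r^{k-1}$.
So the integrals of a $1$-Lipschitz function against the two measures $\widetilde{\mu}_a$ differ by at most $2C_0\delta/(1-r)$.
\end{proof}

\subsection{Counting addresses}

In this subsection, $u$ is a finite or infinite word with positions bounded by $C$, the word $w$ is obtained from $u$ in $m$ steps, and $I$ is an interval of $N$ indices of $w$.
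Let $u'$ be the subword of $u$ formed by the letters whose blocks lie inside $I$.
For $\gamma\in E^m$, let $N_\gamma$ be the number of $n\in I$ such that $w_n$ has address $\gamma$.
Implied constants may depend on $\vartheta$, $C$ and $m$, but not on $u$, $w$ or $I$.

\begin{lemma}\label{L:count}
The blocks of $u'$ cover all but $O(1)$ elements of $I$, and
\begin{equation}\label{E:count}
|u'|_b=\lambda^{-m}R_bN+O(1)\qquad(b\in\A).
\end{equation}
Moreover, for every probability measure $\mathfrak{n}$ on $E^\infty$,
\begin{equation}\label{E:distance}
\dbl\bigl(\eta(w,I),\xi_*\mathfrak{n}\bigr)\leqslant(C+C_0)r^m+\sum_{\gamma\in E^m}\Bigl|\frac{N_\gamma}{N}-\mathfrak{n}([\gamma])\Bigr|.
\end{equation}
\end{lemma}

\begin{proof}
At most two blocks meet $I$ without lying inside it, which gives the first claim.
Since $u$ has bounded positions, $\Delta(u')=O(1)$, that is, $\psi(u')=s\mathbf{R}+O(1)$ for some real $s$.
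The blocks of $u'$ have total length equal to the coordinate sum of $M^m\psi(u')$.
Hence $N=s\lambda^m+O(1)$, and \eqref{E:count} follows.

For \eqref{E:distance}, move each atom of $\eta(w,I)$ with address $\gamma$ to $\xi(\gamma)$.
By \eqref{E:address}, it travels at most $Cr^m$.
Likewise, move the part of $\xi_*\mathfrak{n}$ that comes from $[\gamma]$ to $\xi(\gamma)$.
By \eqref{E:tail}, it travels at most $C_0r^m$.
In component $\gamma^-$, the path $\gamma$ now contributes a mass $N_\gamma/N$ at $\xi(\gamma)$ to the first vector, and a mass $\mathfrak{n}([\gamma])$ at the same point to the second.
\end{proof}

Given $\varepsilon>0$ and a legal word $y$, we call $I$ \emph{typical for $w$} if $\dbl(\eta(w,I),\om)\leqslant\varepsilon$ and $y$ occurs in $w_I$.

\begin{prop}\label{P:key}
Fix $C$, $\varepsilon$ and $y$.
For every sufficiently large $m$ there is $c>0$ such that, for all $u$ and $I$ as above,
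\[
\PP\bigl[I\text{ is not typical for }\rs^m(u)\bigr]\leqslant c^{-1}\me^{-cN}.
\]
\end{prop}

\begin{proof}
Let $m$ be so large that $(C+C_0)r^m\leqslant\varepsilon/2$ and that, for every $b$, the word $y$ occurs in some element of $\vartheta^m(b)$.
By Lemmas~\ref{L:address} and~\ref{L:count}, we have $N_\gamma=Z_\gamma+O(1)$, where $Z_\gamma$ is binomial with $|u'|_{\gamma^+}\leqslant N$ trials and success probability $p(\gamma)$.
Comparing \eqref{E:count} with \eqref{E:markov} gives
\[
\EE Z_\gamma=N\mm([\gamma])+O(1).
\]
Hoeffding's inequality \cite{Hoeffding} states that a binomial variable with at most $N$ trials deviates from its mean by $s>0$ or more with probability at most $2\me^{-2s^2/N}$.
Put $\delta=\varepsilon/(2\,\#E^m)$ and $s=\delta N/2$.
For $N$ beyond a threshold independent of $u$ and $I$, we obtain
\[
\PP\bigl[\,|N_\gamma/N-\mm([\gamma])|>\delta\,\bigr]\leqslant2\me^{-\delta^2N/2}.
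\]
By \eqref{E:distance}, the distance from $\om$ therefore exceeds $\varepsilon$ with probability at most $2\,\#E^m\me^{-\delta^2N/2}$.

The blocks of $u'$ are filled independently, and each contains $y$ with probability at least some $\beta\in(0,1)$ that depends only on $\rs$, $m$ and $y$.
There are $\lambda^{-m}N+O(1)$ of them, so the probability that none contains $y$ is also exponentially small in $N$.
Decreasing $c$ takes care of the values of $N$ below the threshold.
\end{proof}

\subsection{Almost-sure results}

Each convergence statement now follows from Proposition~\ref{P:key} and the Borel--Cantelli lemma.
We argue for fixed $\varepsilon$ and $y$, and then intersect over the countably many pairs with $1/\varepsilon\in\N$.

\begin{proof}[Proof of Theorem~\ref{T:main}(2), (3) and (4)]
For (2), take $C=2C_0$ and a large $m$ such that $\nu$ is invariant under $\rs^m$.
Then $\nu$ is the law of $\rs^m(u)$, where $u$ has law $\nu$.
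Conditioning on $u$ shows that $[1,N]$ fails to be typical for $x$ on a set of $\nu$-measure at most $c^{-1}\me^{-cN}$.
So, for almost every $x$, it is typical for all large $N$.
This gives both the convergence and $x\in X'$, and we already know that $\nu(X^\infty)=1$.

For (3), let $W_k=\rs^k(v)$.
By \eqref{E:address}, all positions in all $W_k$ are bounded by $C=C_0+\max_j\|z_j(v)\|$.
Conditioning on $W_{k-m}$ shows that $[1,|W_k|]$ fails to be typical for $W_k$ with probability at most $c^{-1}\me^{-c|W_k|}$.
This is summable, as $|W_k|$ grows like $\lambda^k$.
Convergence in expectation follows by bounded convergence.

Part (4) is Theorem~\ref{T:covering} applied to a sequence provided by (2).
\end{proof}

\subsection{The frequency measure}

For $\varrho$ we use that Proposition~\ref{P:key} is uniform in the location of $I$.

\begin{proof}[Proof of Theorem~\ref{T:main}(6) and (7)]
Call a finite word $w$ \emph{good} if it contains $y$ and has an anchor $t$ with $\dbl(T_t\eta(w),\om)\leqslant\varepsilon$.
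Take $b\in\A_1$ and $W_k=\rs^k(b)$, so that $0$ anchors $W_k$ by Theorem~\ref{T:fractal}(1).
If $I=[n,n+N-1]$ is typical for $W_k$, then $(W_k)_I$ is good, with $t=z_n(W_k)$.
Conditioning on $W_{k-m}$, we find that $(W_k)_I$ fails to be good with probability at most $c^{-1}\me^{-cN}$, for all $k\geqslant m$ and all $I$.
Sum over the intervals $I$ of length $N$, divide by $|W_k|$ and let $k\to\infty$.
By \eqref{E:freq},
\[
\varrho\bigl(\{x:x_{[1,N]}\text{ is not good}\}\bigr)\leqslant c^{-1}\me^{-cN}.
\]
So for $\varrho$-almost every $x$, and for all $\varepsilon$ and $y$, all long prefixes of $x$ are good.
In particular, $x\in X'$.
For fixed $\varepsilon$ and $y$, the corresponding anchors $t_N$ of $x_{[1,N]}$ converge to $\phi(x)$, by Lemma~\ref{L:anchor}(ii) and the uniqueness in Theorem~\ref{T:fractal}(2).
Thus
\[
\limsup_{N\to\infty}\dbl\bigl(T_{\phi(x)}\eta(x,[1,N]),\om\bigr)\leqslant\varepsilon,
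\]
which proves (6).

For $\varrho$-almost every $x$, all shifts of $x$ lie in $X'$, and $\phi(S^{n-1}x)=\phi(x)+z_n(x)$ by Lemma~\ref{L:anchor}(i).
Let $g$ be bounded and continuous on $\HH$, and put $F=\mathbf{1}_{[a]}\cdot(g\circ\phi)$.
Then (6) says that
\[
\frac1N\sum_{n=0}^{N-1}F(S^nx)\longrightarrow\int g\dd\om_a
\]
almost everywhere.
Integrating against the $S$-invariant measure $\varrho$ gives $\int F\dd\varrho=\int g\dd\om_a$, which is (7).
\end{proof}

\section{Applications to S-adic systems}\label{S:adic}

Let $\Theta$ be a set of deterministic substitutions with the same irreducible Pisot matrix $M$.
Its \emph{enveloping random substitution} is given by $\vartheta(b)=\{\theta(b):\theta\in\Theta\}$.
Given $\bth=(\theta_k)_k\in\Theta^\N$, choose letters $a_k$ such that $\theta_k(a_k)$ begins with $a_{k-1}$ for all $k\geqslant2$; this is possible by compactness.
The words $\theta_1\cdots\theta_k(a_k)$ converge to a \emph{limiting sequence} $x$.
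For each $m$ we have $x=\theta_1\cdots\theta_m(x^{(m)})$, where $x^{(m)}=\lim_k\theta_{m+1}\cdots\theta_k(a_k)$ lies in $X$.

We say that a path $e_1e_2\cdots$ \emph{follows} $\bth$ if each $e_k$ has the form $(b,\theta_k(b),\ell)$.
For $\gamma\in E^m$, put $\mm_{\bth}([\gamma])=\lambda^{-m}R_{\gamma^+}$ if $\gamma$ follows $\bth$, and $\mm_{\bth}([\gamma])=0$ otherwise.
Since every $\theta_k$ has matrix $M$, this defines a probability measure on $E^\infty$.
Its support is the set of paths that follow $\bth$.
Let $\mu_{\bth}=\xi_*\mm_{\bth}$, and let $K_{\bth,a}$ be the support of its $a$th component, so that
\[
K_{\bth,a}=\{\xi(\omega):\omega^-=a\text{ and $\omega$ follows }\bth\}.
\]

\begin{theorem}\label{T:adic}
Every limiting sequence $x$ of $\bth$ satisfies $\eta(x,[1,N])\to\mu_{\bth}$ and $\RF_a(x)=K_{\bth,a}$.
The map $\bth\mapsto\mu_{\bth}$ is weakly continuous, and
\[
\bigcup_{\bth\in\Theta^\N}K_{\bth,a}=K_a.
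\]
If the $\theta_k$ are independent and identically distributed, and $\mathbf{P}$ is given by $p_b(v)=\PP[\theta_1(b)=v]$, then $\EE\,\mu_{\bth}=\om$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:count} with $u=x^{(m)}$, $w=x$ and $I=[1,N]$.
Each occurrence of $\gamma^+$ in $u$ has one descendant with address $\gamma$ if $\gamma$ follows $\bth$, and none otherwise.
So $N_\gamma=N\mm_{\bth}([\gamma])+O(1)$.
Letting first $N$ and then $m$ tend to infinity in \eqref{E:distance} gives the convergence, and hence $K_{\bth,a}\subseteq\RF_a(x)$.
Conversely, by \eqref{E:tail} and \eqref{E:address}, every position of $a$ in $x$ is within $3C_0r^m$ of $K_{\bth,a}$, for all $m$.

Continuity holds because $\mm_{\bth}([\gamma])$ depends on only finitely many terms of $\bth$ and $\xi$ is continuous.
By the definition of $\vartheta$, every infinite path follows some $\bth$, which gives the union.
Finally, a path $\gamma\in E^m$ follows the random sequence $\bth$ with probability $p(\gamma)$.
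So $\EE\,\mm_{\bth}=\mm$ by \eqref{E:markov}, and we apply $\xi_*$.
\end{proof}

\section{Example}

\begin{example}
The random Fibonacci substitution sends $1$ to $12$ with probability $p$ and to $21$ with probability $1-p$, and sends $2$ to $1$.
With $\tau$ the golden ratio, we have $\lambda=\tau$, $\mathbf{R}=(\tau^{-1},\tau^{-2})$ and $h=-\tau^{-1}$.
Identify $\HH$ with $\R$ so that $\Delta(1)=\tau^{-2}$ and $\Delta(2)=-\tau^{-1}$.
Then $\J=\mathbb{Z}$ and $D=1$, and the five edges are as follows.
\[
\begin{array}{c|ccccc}
e&(1,12,1)&(1,21,2)&(2,1,1)&(1,12,2)&(1,21,1)\\ \hline
e^-\to e^+&1\to1&1\to1&1\to2&2\to1&2\to1\\
\Delta(e)&0&-\tau^{-1}&0&\tau^{-2}&0\\
q(e)&p\tau^{-1}&(1-p)\tau^{-1}&\tau^{-2}&p&1-p
\end{array}
\]
The Rauzy measure $\mu$ is the law of $\sum_{k\geqslant1}(-\tau)^{1-k}\Delta(e_k)$ for this chain, started with distribution $\mathbf{R}$.
The intervals $K_1=[-1,\tau^{-1}]$ and $K_2=[-\tau^{-2},1]$ solve \eqref{E:gifs}, in agreement with \cite[Section~7]{GMRS}.
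\end{example}

\section{Discussion}

Addresses are attached to a chosen derivation of a word, and distinct paths are allowed to have the same image under $\xi$.
This is why neither recognisability nor a separation condition for the GIFS plays a role.
Unimodularity is not used either, so Theorem~\ref{T:fractal}(3) holds without this assumption, which is made in \cite[Corollary~4.5]{GMRS}.
The balance of legal words, an external input in \cite{GMRS}, comes here from Lemma~\ref{L:anchor}(iii).

The count gives no information on how the images of different cylinders overlap.
In particular, it does not address the question raised in \cite[Section~8]{GMRS} of when the density of the Rauzy measure is continuous.

\end{document}
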